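\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath,enumitem,hyperref}
\usepackage[matrix,arrow,curve]{xy}
\usepackage[margin=2cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ud}{ud}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\kbar}{\overline{\Bbbk}}

\title[Parametrizations of del Pezzo surfaces of degree one]{Parametrizations of real and $p$-adic del Pezzo surfaces of degree one}
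\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth real geometrically rational surface with a real point is dominated by the plane through a map of degree at most $8$. For del Pezzo surfaces of degree $1$, the previous bound was $96$. We also give a del Pezzo surface of degree $1$ and Picard rank one over $\Q$ whose smallest parametrization has degree exactly $8$. Finally, we prove that every del Pezzo surface of degree $1$ over a $p$-adic field becomes unirational over an extension of odd degree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\Bbbk$ be a field of characteristic zero, and let $X$ be a smooth projective geometrically rational surface over~$\Bbbk$. We write $\rho(X)$ for the rank of $\Pic(X)$. If $X$ is unirational, we denote by $\ud(X)$ the smallest degree of a dominant rational map $\Pp^2_{\Bbbk}\dashrightarrow X$.

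A del Pezzo surface of degree at least $2$ with a sufficiently general $\Bbbk$-point is unirational, and Manin's construction gives $\ud(X)\le 24$ in degree $2$ \cite[Theorem~29.4]{Manin}. In degree $1$, unirationality is known when $\rho(X)>1$ \cite[Corollary~8]{KollarMella}. The first unirational del Pezzo surfaces of degree $1$ with $\rho(X)=1$ were found by Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. They gave examples with parametrizations of degree $9$ over $\Q$, $\F_5$ and $\C(t)$, and they proved that $\ud(X)\le 96$ for every real del Pezzo surface $X$ of degree~$1$.

In this paper, we lower both degrees, and we extend the real theorem to $p$-adic fields. Over $\R$, we prove

\begin{theorem}
\label{thm:real}
Let $X$ be a real del Pezzo surface of degree $1$ or $2$ such that $\rho(X)=1$ and $X(\R)\ne\varnothing$. Then there is a dominant rational map $\Pp^2_{\R}\dashrightarrow X$ of degree $8$, and $\ud(X)\in\{4,6,8\}$.
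\end{theorem}

Thus $8$ replaces both the bound $96$ and Manin's bound $24$. Real conic bundles with a real point are unirational by \cite{IskovskikhPencil}, and they have parametrizations of degree $2$; see Hassett, Takagi and Tanimoto \cite{HTT}, where real parametrizations of degree $2$ are studied in detail. So we get the following result.

\begin{corollary}
\label{cor:real}
If $X$ is a smooth projective geometrically rational real surface and $X(\R)\ne\varnothing$, then $\ud(X)\le 8$.
\end{corollary}

Over $\Q$, we put $e=3u^2+6uv-v^2$ and consider the surface
$$
S_8=\big\{y^2=x^3+ex^2+21u^2v^2x+12u^2v^2e+9u^5v-27uv^5\big\}\subset\Pp_{\Q}(1_u,1_v,2_x,3_y).
$$
For this surface, our construction is optimal.

\begin{theorem}
\label{thm:example}
The surface $S_8$ is a smooth del Pezzo surface of degree $1$ with $\rho(S_8)=1$ and $\ud(S_8)=8$.
\end{theorem}

The field $\R$ has no nontrivial extensions of odd degree. Hence the unirationality of real del Pezzo surfaces of degree $1$ is the archimedean case of the following statement.

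\begin{theorem}
\label{thm:padic}
Let $\Bbbk$ be a finite extension of $\Q_p$, and let $S$ be a smooth del Pezzo surface of degree $1$ over~$\Bbbk$. Then $S$ is unirational over an extension of $\Bbbk$ of odd degree at most $135$. If the splitting field of the $(-1)$-curves of $S$ has $2$-power degree over $\Bbbk$, then $S$ is unirational over $\Bbbk$.
\end{theorem}

Here nothing is assumed about the prime $p$ or the reduction of $S$.

\begin{remark}
These results fall short of the best conceivable ones in two ways. We do not know whether the values $4$ and $6$ occur in Theorem~\ref{thm:real}. We also cannot remove the extension of odd degree from the first assertion of Theorem~\ref{thm:padic}.
\end{remark}

Let us describe the construction. Let $S$ be a del Pezzo surface of degree $1$, and let $J\to\Pp^1$ be the associated elliptic surface. As in \cite{CLOP}, and earlier in \cite{DolgachevGross}, we dominate $J$ by a genus-one fibration $Y\to\Pp^1$ whose Jacobian is $J$. In \cite[Section~5]{CLOP} and in \cite{Massarenti}, the surface $Y$ is obtained by twisting $J$ with a root of the lattice $\mathrm{E}_8$, and it is birational to a del Pezzo surface of degree $2$. We twist with a vector of norm $4$ instead. The map $Y\dashrightarrow J$ still has degree $4$, but now $Y$ is a conic bundle. Over $\R$, it has a real point, and we obtain the degree $2\cdot 4=8$.

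Over a $p$-adic field, we have no reason to expect a point on $Y$. However, a theorem of Lichtenbaum gives points on the relative symmetric square of $Y\to\Pp^1$. This threefold is a conic bundle over $J$, and it is also fibered into curves of genus one. We use the second fibration to move the conics of the first. Its fibers are fiber products of rational bisections, which Salgado used in \cite{Salgado} to produce rank jumps.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts on elliptic surfaces and an identity that gives lower bounds for $\ud(X)$. In Section~\ref{sec:construction}, we construct the conic bundle $Y$. Theorem~\ref{thm:real} and Corollary~\ref{cor:real} are proved in Section~\ref{sec:real}, Theorem~\ref{thm:example} in Section~\ref{sec:example}, and Theorem~\ref{thm:padic} in Section~\ref{sec:padic}.

\section{Elliptic fibrations and lattices}
\label{sec:prelim}

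For a del Pezzo surface $X$ over $\Bbbk$, let $K_X^\perp$ be the orthogonal complement of $K_X$ in $\Pic(X_{\kbar})$. We equip it with the positive definite form $\langle\alpha,\alpha'\rangle=-\alpha\cdot\alpha'$, and we call $|\alpha|^2=\langle\alpha,\alpha\rangle$ the norm of $\alpha$. In degrees $1,2,3,4$, this lattice is $\mathrm{E}_8,\mathrm{E}_7,\mathrm{E}_6,\mathrm{D}_5$, respectively, and $\Gal(\kbar/\Bbbk)$ acts on it through the Weyl group \cite[Chapter~IV]{Manin}. We have $\rho(X)=1$ if and only if there are no nonzero invariant vectors.

Let $S$ be a smooth del Pezzo surface of degree $1$ over $\Bbbk$. Blowing up the base point of $|-K_S|$, we get an elliptic fibration $\vartheta\colon J\to\Pp^1$ whose zero section $C$ is the exceptional curve. All geometric fibers of $\vartheta$ are integral, and their class is $F=-K_J$. We identify $K_S^\perp$ with the orthogonal complement of $C$ and $F$ in $\Pic(J_{\kbar})$.

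Restriction to the generic fiber is a Galois-equivariant isomorphism from $K_S^\perp$ onto the group of sections of $\vartheta_{\kbar}$; see \cite{Shioda} or \cite[Section~2]{CLOP}. Let $P_\gamma$ be the section that corresponds to $\gamma\in K_S^\perp$, so that $P_0=C$. The class $P_\gamma-C-\gamma$ is trivial on the generic fiber, so it is a multiple of $F$. Since $P_\gamma^2=-1$, we get
\begin{equation}
\label{eq:section}
P_\gamma\sim C+\gamma+\frac{|\gamma|^2}{2}F.
\end{equation}
Since $\vartheta$ is relatively minimal, translation by $P_\gamma$ is an automorphism $t_\gamma$ of $J_{\kbar}$. We write $\oplus$ and $\ominus$ for the group law on the smooth fibers.

Our lower bounds come from the following lemma.

\begin{lemma}
\label{lemma:squares}
Let $X$ be a del Pezzo surface over $\Bbbk$ with $\rho(X)=1$, and let $\Pp^2_{\Bbbk}\dashrightarrow X$ be a dominant rational map of degree $\delta$. Then there are linear forms $\lambda_i\colon K_X^\perp\to\Z$, indexed by a finite $\Gal(\kbar/\Bbbk)$-set, such that $\lambda_{g(i)}(g\alpha)=\lambda_i(\alpha)$ for all $g\in\Gal(\kbar/\Bbbk)$, and
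$$
\delta\langle\alpha,\alpha'\rangle=\sum_i\lambda_i(\alpha)\lambda_i(\alpha')
$$
for all $\alpha,\alpha'\in K_X^\perp$.
\end{lemma}

\begin{proof}
Resolve the map by blowing up closed points, and let $f\colon Z\to X$ be the resulting morphism. The group $\Pic(Z_{\kbar})$ has an orthogonal basis consisting of the pullback $L$ of a line and the total transforms $E_i$ of the exceptional curves. The Galois group fixes $L$ and permutes the $E_i$. Set $\lambda_i(\alpha)=f^*(\alpha)\cdot E_i$.

Since $\rho(X)=1$, the class $f_*(L)$ is proportional to $K_X$. Therefore $f^*(\alpha)\cdot L=0$ for $\alpha\in K_X^\perp$, and so $f^*(\alpha)=-\sum\lambda_i(\alpha)E_i$. It remains to use $f^*(\alpha)\cdot f^*(\alpha')=\delta\,\alpha\cdot\alpha'$.
\end{proof}

\section{The construction}
\label{sec:construction}

Let $S$ and $\vartheta\colon J\to\Pp^1$ be as in Section~\ref{sec:prelim}.

\begin{definition}
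A vector $\beta\in K_S^\perp$ is a \emph{conic vector} if $|\beta|^2=4$ and the class of $\beta$ in $K_S^\perp/2K_S^\perp$ is Galois-invariant.
\end{definition}

Fix a conic vector $\beta$. For $g\in\Gal(\kbar/\Bbbk)$, put
$$
a_g=\frac{\beta-g\beta}{2}\in K_S^\perp .
$$
Then $a_{gh}=a_g+ga_h$. Hence the maps $\tau_g=t_{a_g}\circ g$ define a new semilinear action of the Galois group on $J_{\kbar}$, which lifts its usual action on $\Pp^1_{\kbar}$. Set $N=P_0+P_\beta$.

\begin{lemma}
\label{lemma:construction}
The action $\tau$ descends $J_{\kbar}$ to a smooth projective surface $Y$ over $\Bbbk$, and there is a commutative diagram over $\Bbbk$:
$$
\xymatrix{
\Lambda && Y\ar[ll]_{\psi}\ar[dr]_{\theta}\ar@{-->}[rr]^{m} && J\ar[dl]^{\vartheta}\\
&&&\Pp^1_{\Bbbk}&}
$$
where
\begin{itemize}
\item $\theta$ is the genus-one fibration induced by $\vartheta_{\kbar}$,
\item $\Lambda$ is a smooth conic, and $\psi$ is a conic bundle given over $\kbar$ by $|N|$,
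\item $m$ is a dominant map of degree $4$.
\end{itemize}
Moreover, $(\theta,\psi)\colon Y\to\Pp^1\times\Lambda$ is a finite morphism of degree $2$.
\end{lemma}

\begin{proof}
By \eqref{eq:section}, we have $P_0\cdot P_\beta=1$ and $N\sim 2C+\beta+2F$. Thus $N$ is a union of two $(-1)$-curves meeting transversally in one point, so $|N|$ is a base point free pencil that defines a conic bundle on $J_{\kbar}$.

The map $\tau_g$ sends $P_\gamma$ to $P_{g\gamma+a_g}$, so it sends $N$ to $P_{(\beta-g\beta)/2}+P_{(\beta+g\beta)/2}$. The two vectors $(\beta\pm g\beta)/2$ add up to $\beta$, and their norms add up to $4$. Hence $\tau_g(N)\sim N$ by \eqref{eq:section}.

The classes $N$ and $F$ are nef, $N\cdot F=2$, and the only irreducible curves orthogonal to $F$ are the fibers of $\vartheta$. Therefore the $\tau$-invariant class $N+F$ is ample. So the descent is effective, both fibrations descend, and $(\theta,\psi)$ is finite of degree $2$.

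Finally, let $m(y)=2y\ominus P_\beta$. This map has degree $4$. Since $2a_g-\beta=-g\beta$, we have $m\circ\tau_g=g\circ m$, so $m$ is defined over $\Bbbk$.
\end{proof}

\begin{lemma}
\label{lemma:point}
Suppose that $g\beta=\pm\beta$ for every $g\in\Gal(\kbar/\Bbbk)$. Then $Y(\Bbbk)\ne\varnothing$.
\end{lemma}

\begin{proof}
If $g\beta=\beta$, then $\tau_g$ preserves $P_0$ and $P_\beta$. If $g\beta=-\beta$, then $a_g=\beta$, and $\tau_g$ swaps them. So their unique common point is fixed by every $\tau_g$.
\end{proof}

\section{The real case}
\label{sec:real}

The next lemma is known; see \cite[Theorem~1.1]{HTT}. We recall the proof, since it is short.

\begin{lemma}
\label{lemma:witt}
Let $\psi\colon Y\to\Lambda$ be a smooth real surface fibered into conics over a conic. If $Y(\R)\ne\varnothing$, then there is a dominant rational map $\Pp^2_{\R}\dashrightarrow Y$ of degree $2$.
\end{lemma}

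\begin{proof}
We have $\Lambda\simeq\Pp^1_{\R}$. Since $Y(\R)$ is Zariski dense, $\psi$ is a submersion at some real point. Thus $\psi(Y(\R))$ contains an interval $[a,a+\epsilon]$ over which all fibers are smooth. Make the base change
$$
s\longmapsto a+\frac{\epsilon}{1+s^2}.
$$
We obtain a conic over $\R(s)$ all of whose real specializations have real points. By Witt's theorem \cite{Witt}, such a conic has an $\R(s)$-point. So the new conic bundle is rational over $\R$, and it maps to $Y$ with degree~$2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Complex conjugation $\sigma$ is an involution of $K_X^\perp$ without nonzero fixed vectors, so it acts as $-\mathrm{id}$.

If $K_X^2=1$, we let $S=X$. If $K_X^2=2$, we let $S$ be the blow up of $X$ at a real point that lies neither on a $(-1)$-curve nor on the ramification curve of the anticanonical map. Such a point exists, because $X(\R)$ is Zariski dense. In both cases, $S$ is a del Pezzo surface of degree $1$, and $K_X^\perp\subseteq K_S^\perp$.

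Let $\beta$ be a sum of two orthogonal roots in $K_X^\perp$. Then $|\beta|^2=4$ and $\sigma\beta=-\beta$, so $\beta$ is a conic vector. By Lemmas~\ref{lemma:construction} and~\ref{lemma:point}, there are a real conic bundle $Y$ with a real point and a dominant map $Y\dashrightarrow X$ of degree $4$. Now Lemma~\ref{lemma:witt} gives a dominant map $\Pp^2_{\R}\dashrightarrow X$ of degree $8$.

Conversely, let $\delta$ be the degree of any dominant map $\Pp^2_{\R}\dashrightarrow X$, and apply Lemma~\ref{lemma:squares}. We have $\lambda_{\sigma(i)}=-\lambda_i$. So the indices fixed by $\sigma$ give zero forms, and the other forms come in opposite pairs. Choosing one form from each pair, we get
$$
\frac{\delta}{2}\langle\alpha,\alpha'\rangle=\sum_{j=1}^r\lambda_j(\alpha)\lambda_j(\alpha').
$$
Taking two roots with $\langle\alpha,\alpha'\rangle=1$, we see that $\delta$ is even. If $\delta=2$, then $(\lambda_1,\dots,\lambda_r)$ embeds $\mathrm{E}_7$ or $\mathrm{E}_8$ isometrically into $\Z^r$. This is impossible: the vectors of norm $2$ in $\Z^r$ form the root system $\mathrm{D}_r$, whose irreducible subsystems have type $\mathrm{A}$ or $\mathrm{D}$.
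\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
The number $\ud(X)$ and the existence of a real point are birational invariants. By \cite{IskovskikhMinimal}, we may assume that $X$ is a conic bundle over a conic, or a del Pezzo surface with $\rho(X)=1$. In the first case, we apply Lemma~\ref{lemma:witt}. In the second case, $X$ is rational if $K_X^2\ge 5$. The degrees $3$ and $4$ do not occur, since the Weyl groups of $\mathrm{E}_6$ and $\mathrm{D}_5$ do not contain $-\mathrm{id}$. In degrees $1$ and $2$, we apply Theorem~\ref{thm:real}.
\end{proof}

\section{An example}
\label{sec:example}

In this section, $\Bbbk=\Q$, and we start from the conic bundle rather than from the del Pezzo surface.

\subsection{The surface}
Let $Y$ be the double cover of $\Pp^1_c\times\Pp^1_t$ given by $w^2=Q(c,t)$, where
\begin{align*}
Q(c,t)&=(c^2t+3)(c^2-t)+3c(ct+1)^2\\
&=tc^4+3t^2c^3+(3+6t-t^2)c^2+3c-3t\\
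&=c^2(3c-1)t^2+(c^4+6c^2-3)t+3c(c+1)
\end{align*}
has bidegree $(4,2)$. Let $\psi\colon Y\to\Pp^1_c$ and $\theta\colon Y\to\Pp^1_t$ be the projections. The discriminant of $Q$ with respect to $t$ is
$$
D(c)=c^8+12c^6-36c^5+6c^4+12c^3-36c^2+9.
$$

\begin{lemma}
\label{lemma:D}
The polynomial $D$ is irreducible over $\Q$, and its Galois group contains $\mathfrak{A}_8$.
\end{lemma}

\begin{proof}
The $3$-adic Newton polygon of $D$ has vertices $(0,2)$, $(3,1)$, $(8,0)$. So, over $\Q_3$, the polynomial $D$ is a product of irreducible polynomials of degrees $3$ and $5$. If $D$ is reducible over $\Q$, then it has a monic cubic factor $h\in\Z[c]$, and $h\equiv c^3 \pmod 3$. Since $D(2)=-71$ and $D(-2)=2041=13\cdot 157$, this congruence gives
$$
h(2)\in\{-1,71\}\qquad\text{and}\qquad h(-2)\in\{1,13,157,2041\}.
$$
This contradicts $h(2)\equiv h(-2)\pmod 4$.

Thus the Galois group is transitive. Its order is divisible by $5$, so it contains a $5$-cycle. It is primitive, because imprimitive subgroups of $\mathfrak{S}_8$ have order prime to $5$. By Jordan's theorem \cite[Theorem~13.9]{Wielandt}, a primitive group of degree $n$ with a cycle of prime length at most $n-3$ contains $\mathfrak{A}_n$.
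\end{proof}

In particular, $D$ has eight distinct roots. Hence $Y$ is smooth, and $\psi$ is a conic bundle with eight singular geometric fibers. Moreover, $-K_Y\sim\theta^*\cO_{\Pp^1}(1)$, so $\theta$ is a relatively minimal genus-one fibration, and the components of the singular fibers of $\psi$ are sections of $\theta_{\overline{\Q}}$.

\begin{lemma}
\label{lemma:S8}
The surface $S_8$ is a smooth del Pezzo surface of degree $1$, and its elliptic fibration $J\to\Pp^1$ is the Jacobian of $\theta$. There is a dominant rational map $\Pp^2_{\Q}\dashrightarrow S_8$ of degree $8$.
\end{lemma}

\begin{proof}
Write $Q=a_0c^4+a_1c^3+a_2c^2+a_3c+a_4$. If this quartic is a square for some value of $t$, then
$$
a_0a_3^2=a_1^2a_4\qquad\text{and}\qquad a_1^3+8a_0^2a_3=4a_0a_1a_2.
$$
For $t\ne0,\infty$, these equations give $3t^4+1=0$ and $4t(3+6t-t^2)=5$. They have no common solution, since $3t^4+1$ is irreducible over $\Q$. For $t=0$ and $t=\infty$, the quartics are $3c(c+1)$ and $c^2(3c-1)$, which are not squares. So all geometric fibers of $\theta$ are integral.

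The Jacobian of $\theta$ is isomorphic to $Y$ over $\overline{\Q}$. Hence it is a geometrically rational elliptic surface with integral fibers, and contracting its zero section gives a smooth del Pezzo surface of degree $1$. By the classical invariant theory of binary quartics \cite{Weil}, the Jacobian of the curve $w^2=Q$ is
$$
y^2=x^3+a_2x^2+(a_1a_3-4a_0a_4)x+a_0a_3^2+a_1^2a_4-4a_0a_2a_4.
$$
For $t=v/u$, this is the equation of $S_8$.

The line bundle $\psi^*\cO_{\Pp^1}(1)$ has degree $2$ on the fibers of $\theta$, so the map $y\mapsto [2y]-\psi^*\cO_{\Pp^1}(1)$ is a dominant map $Y\dashrightarrow J$ of degree $4$. Finally, $Q(c,c^2)=3c(c^3+1)^2$. Thus, after the base change $c=3s^2$, the conic bundle $\psi$ acquires the section
$$
t=9s^4,\qquad w=3s(27s^6+1),
$$
and it becomes rational over $\Q$. This gives a map of degree $2\cdot4=8$.
\end{proof}

\subsection{The Galois action}
Let $c_1,\dots,c_8$ be the roots of $D$, and write $\psi^{-1}(c_i)=\ell_i+\ell_i'$. The divisor $\ell_i-\ell_i'$ has degree zero on the fibers of $\theta$, so it defines a section of $J_{\overline{\Q}}$, that is, a vector $b_i\in K_{S_8}^\perp$. By \eqref{eq:section}, we have $\langle b_i,b_j\rangle=-(\ell_i-\ell_i')\cdot(\ell_j-\ell_j')$. So $b_1,\dots,b_8$ are pairwise orthogonal vectors of norm $4$. The image $G$ of $\Gal(\overline{\Q}/\Q)$ in the Weyl group acts on them by signed permutations.

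\begin{lemma}
\label{lemma:signs}
The group $G$ contains all even sign changes.
\end{lemma}

\begin{proof}
Let $G_0\subset G$ be the subgroup of sign changes. By Lemma~\ref{lemma:D}, the group $G/G_0$ is $\mathfrak{A}_8$ or $\mathfrak{S}_8$. Suppose that $G_0$ contains an element other than $\pm\mathrm{id}$. Its commutator with a lift of a suitable $3$-cycle changes exactly two signs, and the conjugates of this commutator generate all even sign changes.

Now suppose that $G_0\subseteq\{\pm\mathrm{id}\}$. For $i\ne j$, consider the elements $g\in G$ such that $gb_i=\epsilon_ib_i$ and $gb_j=\epsilon_jb_j$ for some signs $\epsilon_i,\epsilon_j$. The character $\epsilon_i\epsilon_j$ of this subgroup is trivial on $G_0$, so it factors through $\mathfrak{A}_6$ or $\mathfrak{S}_6$. Hence it is either trivial or the sign of the underlying permutation. By double transitivity, the same alternative holds for all pairs $(i,j)$. Thus, for a given $g$, the product $\epsilon_i\epsilon_j$ does not depend on the pair of indices fixed by $g$.

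On the other hand, $D$ is positive at $-1$, $0$, $1/3$, $3$, and it is negative at $-2/3$ and $1$. So it has two negative real roots, and two real roots greater than $1/3$. For a real root $c_i$, the curves $\ell_i$ and $\ell_i'$ are real if $c_i^2(3c_i-1)>0$, and they are conjugate if $c_i^2(3c_i-1)<0$. Therefore complex conjugation fixes four indices with signs $-1,-1,1,1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemma~\ref{lemma:signs}, we have $-\mathrm{id}\in G$, so $\rho(S_8)=1$. By Lemma~\ref{lemma:S8}, it remains to show that the degree $\delta$ of any dominant map $\Pp^2_{\Q}\dashrightarrow S_8$ is at least $8$.

Since $\mathrm{E}_8$ is unimodular, the forms in Lemma~\ref{lemma:squares} can be written as $\lambda_i=\langle v_i,\cdot\,\rangle$ with $v_i\in K_{S_8}^\perp$. Taking traces, we get
$$
8\delta=\sum_i|v_i|^2.
$$
The vectors $v_i$ include the whole $G$-orbit of some nonzero vector $v$. Let $r$ be the number of nonzero coordinates of $v$ in the basis $b_1,\dots,b_8$. If $r=1$, then $|v|^2\ge4$, because vectors of norm $4$ are primitive, and the orbit has $16$ elements. If $2\le r\le 7$, the orbit has at least $\binom{8}{r}2^r\ge112$ elements. If $r=8$, it has at least $128$ elements. In every case, $8\delta\ge 64$.
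\end{proof}

\section{The $p$-adic case}
\label{sec:padic}

Let $\Bbbk$ be a finite extension of $\Q_p$, and let $S$ be a smooth del Pezzo surface of degree $1$ over $\Bbbk$. For geometric arguments, we fix an isomorphism $\kbar\simeq\C$. We will deduce Theorem~\ref{thm:padic} from the following result.

\begin{theorem}
\label{thm:conic-vector}
If $K_S^\perp$ contains a conic vector, then $S$ is unirational over $\Bbbk$.
\end{theorem}

By \cite[Corollary~8]{KollarMella}, we may assume that $\rho(S)=1$. Fix a conic vector $\beta$, and let $Y$, $\theta$, $\psi$, $\Lambda$ be as in Lemma~\ref{lemma:construction}. The proof has several steps.

\subsection*{The symmetric square}
Let $U\subset\Pp^1$ be the open set over which $\theta$ is smooth, and let
$$
V=(Y_U\times_UY_U)/\mathfrak{S}_2.
$$
This is a smooth geometrically irreducible threefold, which parametrizes effective divisors of degree $2$ on the smooth fibers of $\theta$. The formula
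$$
\pi(y_1+y_2)=y_1\oplus y_2\ominus P_\beta
$$
defines a morphism $\pi\colon V\to J_U$. It is defined over $\Bbbk$, because $2a_g-\beta=-g\beta$. Its geometric fibers are complete linear systems of degree $2$ on elliptic curves, so $\pi$ is a smooth conic bundle. For $z\in V$, let $\Gamma_z$ be the fiber of $\pi$ through $z$.

\begin{lemma}
\label{lemma:dense}
The set $V(\Bbbk)$ is Zariski dense in $V$.
\end{lemma}

\begin{proof}
Take $t\in U(\Bbbk)$. The restriction of $N$ to the genus-one curve $Y_t$ is a Galois-invariant divisor class of degree $2$, so the period of $Y_t$ divides $2$. By Lichtenbaum's theorem \cite{Lichtenbaum}, the index of a genus-one curve over a $p$-adic field equals its period. Thus $Y_t$ has a divisor of degree $2$ defined over $\Bbbk$, which we may take effective by Riemann--Roch. So $V(\Bbbk)\ne\varnothing$. Since $V$ is smooth, the implicit function theorem gives density.
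\end{proof}

\subsection*{The second fibration}
Let $B=\Sym^2(\Lambda)$, and define $\chi\colon V\to B$ by $\chi(y_1+y_2)=\psi(y_1)+\psi(y_2)$. The restriction of $\chi$ to each fiber of $V\to U$ is finite, so $\chi$ contracts no curve $\Gamma_z$. For a geometric point $c\in\Lambda$, put $N_c=\psi^{-1}(c)$. If $b=c_1+c_2$ with $c_1\ne c_2$, then $\chi^{-1}(b)$ is the part over $U$ of the curve
$$
E_b=N_{c_1}\times_{\Pp^1}N_{c_2}.
$$

\begin{lemma}
\label{lemma:Eb}
There is a dense open subset $B_0\subset B$, over which $\chi$ is flat, with the following properties:
\begin{enumerate}[label=\rm(\roman*)]
\item for $b\in B_0(\kbar)$, the curve $E_b$ is a smooth irreducible curve of genus $1$,
\item for $b\in B_0(\kbar)$, the morphism $\pi$ maps $\chi^{-1}(b)$ birationally onto a curve in $J$,
\item each curve in $J_{\kbar}$ arises in this way from only finitely many $b\in B_0(\kbar)$.
\end{enumerate}
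\end{lemma}

\begin{proof}
A smooth fiber $N_c$ is a double cover of $\Pp^1$ with two branch points. Since the fibers of $\theta$ are reduced, the branch curve of $Y\to\Pp^1\times\Lambda$ contains no curve $\{t\}\times\Lambda$. So a given point $t$ is a branch point of only finitely many covers $N_c\to\Pp^1$. Hence, for general $b$, the covers $N_{c_1}$ and $N_{c_2}$ have no common branch points. Then $E_b$ is a smooth irreducible biquadratic cover of $\Pp^1$ with four branch points, which gives (i).

The involution of the double cover $Y\to\Pp^1\times\Lambda$ is $y\mapsto P_\beta\ominus y$. So, if $(y_1,y_2)$ is a point of $E_b$ over $t\in U$, then the four points of $E_b$ over $t$ are mapped by $\pi$ to
$$
y_1\oplus y_2\ominus P_\beta,\qquad y_1\ominus y_2,
$$
and their inverses. These four images are distinct for a general point of $V$, which gives (ii).

By (ii), the image of $E_b$ in $J$ determines the cover $E_b\to\Pp^1$, and hence its four branch points. These leave finitely many possibilities for $c_1$ and $c_2$, which gives (iii).
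\end{proof}

Let $A$ be the pullback of $\cO_{\Pp^1}(1)$ to $E_b$. It has degree $4$. For $n\ge1$ and $z\in E_b$, let $\mu_n(z)\in E_b$ be the unique point such that
$$
\mu_n(z)\sim(4n+1)z-nA.
$$
Applying this to the generic fiber of $\chi$, we get dominant rational maps $\mu_n\colon V\dashrightarrow V$ defined over $\Bbbk$.

\begin{lemma}
\label{lemma:move}
For some $n$, the map $\pi\circ\mu_n$ is not constant on a general fiber of $\pi$.
\end{lemma}

\begin{proof}
Suppose the contrary, and let $z\in V(\kbar)$ be a very general point. Then $\chi(z)\in B_0$, every $\mu_n$ is regular at $z$, every $\pi\circ\mu_n$ is constant on $\Gamma_z$, and the class $4z-A$ has infinite order.

Consider the irreducible surface $Z=\chi^{-1}(\chi(\Gamma_z)\cap B_0)$. Each $\mu_n(\Gamma_z)$ defines a curve on $Z$ that dominates $\chi(\Gamma_z)$, so this curve meets the fiber $\chi^{-1}(\chi(z))$ in finitely many points. The points $\mu_n(z)$ of this fiber are pairwise distinct. Hence we have infinitely many distinct curves on $Z$, and all of them are contracted by $\pi$. Therefore $\pi|_Z$ is not generically finite, and its image lies in an irreducible curve. This contradicts Lemma~\ref{lemma:Eb}(iii).
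\end{proof}

\subsection*{Moving the conics}
Fix $n$ as in Lemma~\ref{lemma:move}, and put $\mu=\mu_n$ and $\phi=\pi\circ\mu$. Let $V_0\subset V$ be a dense open subset on which $\mu$ is regular, $\phi$ is smooth, and the lines $\ker(d\pi)$ and $\ker(d\phi)$ are distinct.

For $z\in V_0\cap\mu^{-1}(V_0)$, let $R_z\subset J_U$ be the closure of $\phi(\Gamma_z\cap V_0)$, and let $T_z=\pi^{-1}(R_z)$. Then $R_z$ is a geometrically rational curve through $\phi(z)$, and $T_z$ is a geometrically irreducible surface that contains the point $\mu(z)\in V_0$.

\begin{lemma}
\label{lemma:dominant}
For general $z$, the restriction $\phi|_{T_z}\colon T_z\dashrightarrow J$ is dominant.
\end{lemma}

\begin{proof}
The condition is constructible in $z$, so suppose that it fails for general $z$. Then the fibers of $\phi|_{T_z}$ are curves, so $T_z\cap V_0$ is tangent to $\ker(d\phi)$. It is also tangent to $\ker(d\pi)$. Hence it is invariant under the local flows of vector fields that span these two line fields. Starting from a point of $V_0$ and following first one flow and then the other, we sweep out a germ of a surface. Every $T_z$ through this point contains this germ. Thus two general surfaces $T_z$ that meet in $V_0$ coincide.

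It follows that two general curves $R_z$ that meet in the open set $\pi(V_0)$ coincide. Since $\phi$ is dominant, exactly one of these curves passes through a general point of $J$. The family of curves $R_z$ is defined over $\Bbbk$. So the map that sends a general point of $J$ to the Chow point of the curve through it is a rational map over $\Bbbk$ onto a curve, and its general fiber is a geometrically rational curve.

Thus $S$ is birational over $\Bbbk$ to a conic bundle. But a del Pezzo surface of degree $1$ and Picard rank one over a perfect field is not birational to a conic bundle \cite{IskovskikhLinks}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conic-vector}]
By Lemma~\ref{lemma:dense}, we can choose a point $z\in V(\Bbbk)$ for which the conclusion of Lemma~\ref{lemma:dominant} holds. The conic $\Gamma_z$ contains $z$, so $\Gamma_z\simeq\Pp^1_{\Bbbk}$. Pull back the conic bundle $\pi$ along $\phi\colon\Gamma_z\dashrightarrow J_U$. The map $\mu|_{\Gamma_z}$ gives a section of the pullback, so its total space is rational over $\Bbbk$. This rational surface dominates $T_z$, and $T_z$ dominates $J$.
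\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
The vectors of norm $4$ represent exactly $135$ classes in $\mathrm{E}_8/2\mathrm{E}_8$ \cite{ConwaySloane}. The Galois group permutes these classes, so it has an orbit of odd length $d\le135$. The stabilizer of a class in this orbit corresponds to an extension of $\Bbbk$ of degree $d$, over which $K_S^\perp$ contains a conic vector. By Theorem~\ref{thm:conic-vector}, the surface $S$ is unirational over this extension. If the Galois group acts on $K_S^\perp$ through a $2$-group, then $d=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLOP}
I.~Cheltsov, K.~Loginov, D.~Orlov, Yu.~Prokhorov, \emph{Unirational del Pezzo surfaces of degree one}, arXiv:2608.15435 (2026).

\bibitem{ConwaySloane}
J.~Conway, N.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{DolgachevGross}
I.~Dolgachev, M.~Gross, \emph{Elliptic threefolds I: Ogg--Shafarevich theory}, J. Algebraic Geom. \textbf{3} (1994), 39--80.

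\bibitem{HTT}
B.~Hassett, H.~Takagi, S.~Tanimoto, \emph{Degree two unirational parametrizations over the real field}, arXiv:2509.08615 (2025).

\bibitem{IskovskikhPencil}
V.~Iskovskikh, \emph{Rational surfaces with a pencil of rational curves}, Mat. Sb. \textbf{74} (1967), 608--638.

\bibitem{IskovskikhMinimal}
V.~Iskovskikh, \emph{Minimal models of rational surfaces over arbitrary fields}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 19--43.

\bibitem{IskovskikhLinks}
V.~Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys \textbf{51} (1996), 585--652.

\bibitem{KollarMella}
J.~Koll\'ar, M.~Mella, \emph{Quadratic families of elliptic curves and unirationality of degree $1$ conic bundles}, Amer. J. Math. \textbf{139} (2017), 915--936.

\bibitem{Lichtenbaum}
S.~Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. \textbf{90} (1968), 1209--1223.

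\bibitem{Manin}
Yu.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem{Massarenti}
A.~Massarenti, \emph{Unirational Fano threefolds}, arXiv:2608.22333 (2026).

\bibitem{Salgado}
C.~Salgado, \emph{On the rank of the fibers of rational elliptic surfaces}, Algebra Number Theory \textbf{6} (2012), 1289--1314.

\bibitem{Shioda}
T.~Shioda, \emph{On the Mordell--Weil lattices}, Comment. Math. Univ. St. Pauli \textbf{39} (1990), 211--240.

\bibitem{Weil}
A.~Weil, \emph{Remarques sur un m\'emoire d'Hermite}, Arch. Math. \textbf{5} (1954), 197--202.

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\bibitem{Witt}
E.~Witt, \emph{Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper}, J. Reine Angew. Math. \textbf{171} (1934), 4--11.

\end{thebibliography}

\end{document}
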